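\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\qed}{\hfill\ensuremath{\square}\medskip}
\newcommand{\pf}{\noindent{\sl Proof}.\ }
\newcommand{\p}{\partial}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\En}{\mathcal{E}}
\newcommand{\Fn}{\mathcal{F}}
\newcommand{\An}{\mathcal{A}}
\newcommand{\La}{\Lambda}

\begin{document}
\title{Asymptotics of the effective conductivity of the high-contrast random checkerboard and its network of bow-tie contacts}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the effective conductivity of the random checkerboard whose cells have conductivity $k$ with probability $p$, and conductivity $1$ otherwise. For $p$ between the two percolation thresholds, the current has to pass through bow-tie contacts of highly conducting cells. We prove, in every dimension $d\ge2$, that the effective conductivity is then $F(p)\sqrt k+O(1)$, where $F(p)$ is the conductivity of an explicit random resistor network. The coefficient $F$ is continuous and strictly increasing. In two dimensions it takes every positive value. In particular, the formula $\sqrt k+O(1)$ of Berlyand and Golden holds only at $p=1/2$.
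\end{abstract}

\section{Introduction}

The subject of this paper is the random checkerboard at high contrast. Let $d\ge2$, and color each cell $Q_x=x+[0,1]^d$, $x\in\Z^d$, black with probability $p$ and white otherwise, independently of the others. Let $a=k\ge1$ on black cells and $a=1$ on white cells. The effective conductivity is the number
\begin{equation}\label{sigma}
\sigma^*(p,k)=\inf_u\ \E\int_{Q_0}a|\nabla u|^2\,dX .
\end{equation}
The infimum is over random functions $u\in H^1_{loc}(\R^d)$ whose gradient is stationary under the shifts of $\Z^d$ and satisfies $\E\int_{Q_0}\nabla u=e_1$ (see \cite{JKO}). The problem is to find the behavior of $\sigma^*$ as $k\to\infty$.

Two percolation thresholds are involved. Black cells may be connected through common faces, which gives the threshold $p_c$ of site percolation on $\Z^d$. If contacts along $(d-2)$-dimensional faces also count as connections, we get a threshold $p_e\le p_c$. For $d=2$ we have $p_e=1-p_c$ and $p_c\approx0.593$. For $d=3$ the numerical values are $p_e\approx0.137$ and $p_c\approx0.312$. If $p_e<p<p_c$, a current carried by black cells is forced through places where two black cells touch diagonally and the two cells beside them are white. Each such place is a bow-tie with right angles.

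The duality of Keller \cite{Keller64} and Dykhne \cite{Dykhne} gives
\begin{equation}\label{dual}
\sigma^*(p,k)\,\sigma^*(1-p,k)=k\qquad(d=2),
\end{equation}
so that $\sigma^*(1/2,k)=\sqrt k$. Sheng and Kohn \cite{SK} pointed out the role of the two thresholds, and Keller \cite{Keller87} computed the conductance $\sqrt k$ of a corner contact and applied it to periodic checkerboards. Kozlov \cite{Kozlov} proved that, in the plane, $\sigma^*$ lies between two constant multiples of $\sqrt k$ for $1-p_c<p<p_c$. Berlyand and Golden \cite{BG} then asserted that on this whole interval
\begin{equation}\label{BG}
\sigma^*(p,k)=\sqrt k+O(1).
\end{equation}
(They use the conductivities $1$ and $\delta=1/k$.) We refer to \cite[Sections 10.10, 10.11]{Milton} for a review and to \cite{Helsing} for computations at very high contrast. To our knowledge, even the existence of the limit of $\sigma^*/\sqrt k$ has not been established for any $p\ne1/2$ in the planar interval, or for any $p\in(p_e,p_c)$ when $d\ge3$.

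We prove that, for all $d\ge2$ and $p_e<p<p_c$,
\begin{equation}\label{main}
\sigma^*(p,k)=F(p)\sqrt k+O(1)
\end{equation}
(see Theorem \ref{thm:main}). Here $F(p)\in(0,\infty)$ is the effective conductivity of the network in which each face-connected group of black cells is one node and each bow-tie is a unit resistor. We also show that $F$ is locally Lipschitz and that $F(p)(1-p)^2/p^2$ is nondecreasing (Theorem \ref{thm:mono}). In the plane $F$ increases from $0$ to $\infty$ between the thresholds (Theorem \ref{thm:plane}). Thus the remainder in \eqref{BG} is of the form we obtain, but the leading term is incorrect for every $p\ne1/2$.

The starting point is the analysis of a single bow-tie by Kang and Yun \cite{KY}. They consider two perfect conductors at distance $\epsilon$, and write the solution as the potential difference times a singular function, plus a remainder. The main part of the singular function is the angle variable between the two cones, and it carries a flux of order $|\log\epsilon|$. We make the same decomposition at all bow-ties of the checkerboard at once. There is no gap now, and the logarithmic divergence is cut off by the finite conductivity. In accordance with \cite{Keller87}, the angle function is multiplied by $r^\gamma$ with $\gamma=4/(\pi\sqrt k)$, and $\sqrt k$ takes the place of $|\log\epsilon|$.

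The main difficulty is to sum the remainders. Network approximations are known for other high-contrast media \cite{BoP,BK}, but our network is infinite, contains arbitrarily large short circuits and holes, and has no ellipticity in the limit. We need to know that the energy of its potential does not concentrate on these rare defects. We prove this by a recursion over scales for the difference between short-circuiting a box and removing it (Lemma \ref{lem:dec}).

Section \ref{sec:geo} describes the geometry of the contacts and defines $F$. In section \ref{sec:sing} we use singular functions to compare $\sigma^*$ with network energies. Section \ref{sec:net} contains the estimates for the network potential. Formula \eqref{main} is proved in section \ref{sec:main}, and the coefficient $F$ is studied in section \ref{sec:coef}.

We write $A\lesssim B$ if $A\le CB$. The constants $C,c>0$ depend only on $d$ in sections \ref{sec:geo} and \ref{sec:sing}. From section \ref{sec:net} on they may also depend on a fixed compact interval $J\subset(p_e,p_c)$ containing $p$. We put $t=k^{-1/2}\in(0,1]$ and $\La_L(x)=\{y\in\Z^d:|y-x|_\infty\le L\}$, with $\La_L=\La_L(0)$. Distances and diameters of subsets of $\Z^d$ refer to $|\cdot|_\infty$.

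\section{Bow-tie contacts and the limiting network}\label{sec:geo}

We give the site $x$ the color of $Q_x$. A pair $b=\{x,y\}$ is a \emph{side bond} if $|x-y|=1$ and a \emph{diagonal bond} if $|x-y|=\sqrt2$. It is \emph{black} if both ends are black. We write $\nabla_bU=U(y)-U(x)$, with a fixed orientation. A \emph{grain} is a component of the black sites with respect to side bonds. A \emph{cluster} is a component with respect to all bonds, and \emph{connected} means joined by a path of black sites and bonds of either type. So $p_c$ and $p_e$ are the thresholds for infinite grains and infinite clusters.

A \emph{ridge} is a $(d-2)$-dimensional face of a cell. Four cells surround each ridge. The ridge is a \emph{bow-tie} if two opposite cells are black and the other two are white, and we then call the black diagonal bond a bow-tie as well. The black cells around any other ridge belong to one grain.

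Let $\omega$ denote the coloring and $\tau_x$ the shifts. A random function $U$ on $\Z^d$ is \emph{admissible} if it is constant on each grain and
\[
U(x+e_i)-U(x)=\xi_i(\tau_x\omega),\qquad \E|\xi|^2<\infty,\qquad \E\xi=e_1 .
\]
For $p<p_c$ we define
\begin{equation}\label{F}
F(p)=\inf_{U\text{ admissible}}\Fn(U),\qquad
\Fn(U)=\frac12\,\E\sum_{y:\,\{0,y\}\text{ is a bow-tie}}|U(y)-U(0)|^2 .
\end{equation}

For a ridge $R$ and a point $X$ whose orthogonal projection $s$ onto the affine span of $R$ lies in $R$, let $(r,\theta)$ be polar coordinates in the plane normal to $R$. Set
\[
h(s)=\tfrac13\operatorname{dist}(s,\p R)\le\tfrac16,\qquad T_R=\{X: r<h(s)\}.
\]
If $d=2$, then $R$ is a point, $ds$ is the unit mass, and we set $h=1/6$. Let $\delta(X)$ be the third smallest of the numbers $y_i=\operatorname{dist}(X_i,\Z)$, and $\delta=1/2$ if $d=2$. For $d\ge3$, $\delta$ is comparable to the distance to the faces of codimension three. Hence $\delta^{-2}$ is locally integrable.

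\begin{lem}\label{lem:pu}
There is a partition of unity $\{\chi_R\}$ on $\{\delta>0\}$, compatible with lattice translations, such that $\chi_R$ is supported in the four cells around $R$, $\chi_R=1$ on $T_R$, $|\nabla\chi_R|\lesssim1/\delta$, and $\delta\lesssim h$ on the support of $\chi_R$. In particular the tubes $T_R$ are disjoint.
\end{lem}
\pf
Let $r_\infty$ be the sup-norm of the component of $X$ normal to $R$. Put $w_R=(\frac92h-r_\infty)_+$ if $s\in R$, and $w_R=0$ otherwise. These functions are uniformly Lipschitz. Where $w_R>0$ we have $r_\infty<3/4$ and $\delta\le\frac92h$. For the ridge nearest to $X$ we have $r_\infty\le\delta=3h$, and so $\sum_Rw_R\ge\delta/2$.

Let $X\in T_R$ and $R'\ne R$, and mark the quantities belonging to $R'$ by a prime. If $R'$ is parallel to $R$, then $w_{R'}(X)=0$, since either $X$ does not project into $R'$ or $r'_\infty>5/6$. Otherwise some direction $l$ is normal to $R'$ and tangent to $R$, and some direction $i$ is normal to $R$ and tangent to $R'$. Then $r'_\infty\ge y_l\ge3h$ and $3h'\le y_i<h$, and again $w_{R'}(X)=0$. So $\chi_R=w_R/\sum_{R'}w_{R'}$ has the stated properties.
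\qed

Let $Q_x^\circ$ be the interior of $Q_x$ with the closures of all tubes removed. For $u\in H^1_{loc}$ let $\bar u(x)$ be the mean of $u$ over $Q_x^\circ$. If $R$ is a ridge of $Q_x$, let $\mu_{R,x}(u)$ be the mean of $u$ over the surface $\{r=h(s)\}\cap Q_x$ with respect to $d\theta\,ds$.

\begin{lem}\label{lem:trace}
For every side bond $\{x,y\}$ and every ridge $R$ of $Q_x$,
\[
|\bar u(x)-\bar u(y)|\lesssim\|\nabla u\|_{L^2(Q_x^\circ\cup Q_y^\circ)},\qquad
|\mu_{R,x}(u)-\bar u(x)|\lesssim\|\nabla u\|_{L^2(Q_x^\circ)} .
\]
\end{lem}
\pf
Let $X\in Q_0^\circ$, $Z\in[\frac14,\frac34]^d$, and $X^\lambda=(1-\lambda)X+\lambda Z$. For a ridge of $Q_0$, expanding the square gives $r(X^\lambda)\ge(1-\lambda)r(X)+\lambda/4$. Also $h(X^\lambda)\le(1-\lambda)h(X)+\lambda/4$, since $3h$ is a minimum of affine functions which are at most $3/4$ at $Z$. So $Q_0^\circ$ is star-shaped with respect to a ball, and hence it is a Lipschitz domain \cite[Section 1.1.8]{Mazya}. By the trace and Poincar\'e inequalities, there is $q>2$ such that
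\[
\|u-\bar u(x)\|_{L^q(\p Q_x^\circ)}\lesssim\|\nabla u\|_{L^2(Q_x^\circ)}.
\]
The central part of the common face lies in $\p Q_x^\circ\cap\p Q_y^\circ$, which gives the first estimate. On $\{r=h(s)\}$ the surface measure is comparable to $h\,d\theta\,ds$. The conjugate exponent $q'$ is less than $2$, so $\int_Rh^{1-q'}ds<\infty$. The second estimate now follows from H\"older's inequality.
\qed

\section{Singular functions and the reduction to a network}\label{sec:sing}

Let $R$ be a bow-tie with black cells $Q_x$ and $Q_y$, placed at $0<\theta<\pi/2$ and $\pi<\theta<3\pi/2$, respectively. Let $g(\theta)$ be the continuous function which equals $1$ on the first sector, $-1$ on the second, and is linear on the white sectors. It is the angle function of \cite{KY} for two touching right-angled cones. The singular function of $R$ is
\begin{equation}\label{sing}
\Phi_R=\frac12\min\Big\{\frac r{h(s)},1\Big\}^\gamma g(\theta),\qquad \gamma=\frac{4t}{\pi}.
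\end{equation}
We have
\begin{equation}\label{ints}
\int_0^h\Big(\frac rh\Big)^{2\gamma}\frac{dr}r=\frac1{2\gamma}.
\end{equation}
So the energy in $T_R$ of the radial derivative in the black sectors is $k\pi\gamma/8=\sqrt k/2$. That of the angular derivative in the white sectors is $2/(\pi\gamma)=\sqrt k/2$. The radial derivative in the white sectors contributes $O(\gamma)$. Finally $|\nabla_s\Phi_R|\lesssim\gamma/h$, which contributes $O(k\gamma^2)=O(1)$. Thus
\begin{equation}\label{Phien}
\int_{T_R}a|\nabla\Phi_R|^2\le\sqrt k+C .
\end{equation}

\begin{lem}\label{lem:up}
If $U$ is admissible, then $\sigma^*(p,k)\le\sqrt k\,\Fn(U)+C\,\E|\xi|^2$.
\end{lem}
\pf
For a bow-tie $R$ as above, put
\[
f_R=\tfrac12\big(U(x)+U(y)\big)+\big(U(x)-U(y)\big)\Phi_R .
\]
For any other ridge let $f_R$ be the common value of $U$ on the black cells around $R$, or the average of $U$ over the four cells if all are white. Set $u=\sum_R\chi_Rf_R$.

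In $T_R$ we have $u=f_R$. The energy there is zero unless $R$ is a bow-tie, in which case it is at most $(\sqrt k+C)|U(x)-U(y)|^2$ by \eqref{Phien}. If $z$ is black, then $f_R=U(z)$ in $Q_z^\circ$ for every ridge $R$ of $Q_z$, so $u$ is constant there. If $z$ is white, Lemma \ref{lem:pu} gives
\[
|\nabla u|\lesssim\delta^{-1}\operatorname{osc}_{\La_1(z)}U\quad\text{in }Q_z^\circ ,
\]
because $|\nabla\Phi_R|\lesssim1/r\le1/h$ outside $T_R$. The function $u$ is locally bounded, it is locally Lipschitz off the ridges, and its gradient is locally square integrable. Since ridges have codimension two, $u\in H^1_{loc}$.

The construction commutes with translations and with adding constants to $U$. So the restrictions of $u-U(z)$ to $Q_z$ form a stationary family, and the divergence theorem gives $\E\int_{Q_0}\nabla u=\E\xi=e_1$. We insert $u$ in \eqref{sigma} and use stationarity to conclude.
\qed

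For the lower bound we work with periodic colorings. Color $(\Z/n\Z)^d$ independently and extend the coloring periodically. Put
\[
\sigma_n=n^{-d}\,\E\min\Big\{\int_{[0,n]^d}a|\nabla u|^2:\ u-X_1\text{ is $n$-periodic}\Big\}.
\]
It is known that $\sigma_n\to\sigma^*$ as $n\to\infty$ for fixed $k$ \cite{BP}.

Let $\An_n$ be the set of functions $U$ on $\Z^d$ such that $U-x_1$ is $n$-periodic. Let $A(U)$, $B(U)$ and $W(U)$ be the sums of $|\nabla_bU|^2$ over the black side bonds, the black diagonal bonds and the remaining side bonds, respectively, all taken modulo $n\Z^d$. Define
\begin{equation}\label{net}
\En(U)=\sum_bc_b|\nabla_bU|^2:=t^{-1}A(U)+B(U)+tW(U).
\end{equation}
The conductance $c_b\in\{t^{-1},1,t,0\}$ depends only on the colors of the ends of $b$, and it does not decrease when a site is turned black. Let $U_t$ minimize $\En$ on $\An_n$. It is unique up to a constant. We set
\begin{equation}\label{ND}
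N=N_n(p,t)=n^{-d}\,\E\,\En(U_t),\qquad D=n^{-d}\,\E\big[t^{-2}A(U_t)+W(U_t)\big].
\end{equation}
Since $A+W\ge n^d$ on $\An_n$ and $x_1\in\An_n$, we have
\begin{equation}\label{triv}
tn^d\le\En(U_t)\lesssim t^{-1}n^d .
\end{equation}

\begin{lem}\label{lem:low}
We have $t\sigma_n\ge N-Ct(N+D)$.
\end{lem}
\pf
Let $u-X_1$ be $n$-periodic, and put $H_R=t\int_{T_R}a|\nabla u|^2$ and $H_x=t\int_{Q_x^\circ}a|\nabla u|^2$. The sum of all these over a period is $H:=t\int_{[0,n]^d}a|\nabla u|^2$.

We first show that for a bow-tie $R$ with black cells $x,y$,
\begin{equation}\label{tube}
|\mu_{R,x}(u)-\mu_{R,y}(u)|^2\le(1+t^2)H_R .
\end{equation}
We may assume that $u$ is smooth. Fix $s$, and let $f(r)$ be the difference of the means of $u$ over the two black arcs of radius $r$. Then
\[
f'(r)^2\le\frac{4t^2}{\pi}\int_0^{2\pi}a\,(\p_ru)^2\,d\theta .
\]
Integration by parts gives $f(r)=\int_0^{2\pi}\tilde g\,\p_\theta u\,d\theta$, where $\tilde g$ is continuous, equal to $\pm1/2$ on the two white arcs and linear on the black arcs. Hence
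\[
f(r)^2\le\frac\pi4(1+t^2)\int_0^{2\pi}a\,(\p_\theta u)^2\,d\theta .
\]
With $\varphi=(r/h)^\gamma$ we have $f(h)=\int_0^h(\varphi f'+\varphi'f)\,dr$. The Cauchy--Schwarz inequality and \eqref{ints} yield
\[
f(h)^2\le\Big(\frac{2t^2}{\pi\gamma}+\frac{\pi\gamma}8(1+t^2)\Big)\int_{r<h}a|\nabla u|^2\le t(1+t^2)\int_{r<h}a|\nabla u|^2 ,
\]
where the integrals are over the slice. Integrating in $s$ proves \eqref{tube}.

For a bond $b=\{x,y\}$ let $H_b=\sum_{z\in\La_1(x)}H_z$. Lemma \ref{lem:trace} and \eqref{tube} give
\[
|\nabla_b\bar u|\le
\begin{cases}
((1+t^2)H_R)^{1/2}+C(tH_b)^{1/2}&\text{if $b$ is the bow-tie at $R$},\\
C(tH_b)^{1/2}&\text{if $b$ is any other black bond},\\
C(H_b/t)^{1/2}&\text{if $b$ is a side bond which is not black}.
\end{cases}
\]
In the second line we used that a black diagonal bond which is not a bow-tie can be bypassed by two black side bonds. Since $\bar u\in\An_n$, minimality gives $\En(U_t)=\sum_bc_b\nabla_bU_t\,\nabla_b\bar u$. By Young's inequality,
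\[
2\En(U_t)\le H+(1+Ct)B(U_t)+Ct\big(t^{-2}A(U_t)+W(U_t)\big).
\]
Now use $B\le\En$, minimize over $u$, and take expectations.
\qed

\section{Estimates for the network potential}\label{sec:net}

The goal of this section is the bound $D\lesssim N$, uniformly in $t$. Good boxes and extensions from the infinite cluster are standard tools in homogenization on percolation clusters, see for example \cite{AD}. Estimates of the effect of changing the coefficients locally are used, for uniformly elliptic networks, in \cite{GO}.

We use three known facts about percolation.
\begin{itemize}
\item[(P1)] For $p<p_c$ the diameter of the grain of a site has an exponential tail \cite{Men,AB}.
\item[(P2)] If $d=2$, then $p_e=1-p_c$, and there is almost surely no infinite cluster at $p_e$ \cite{Russo,Kesten}.
\item[(P3)] If $d\ge3$ and $p>p_e$, there is $m$ such that the quarter slab $\{0,1,\dots\}^2\times\{0,\dots,m\}^{d-2}$ almost surely contains an infinite black path.
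\end{itemize}
Fact (P3) is the Grimmett--Marstrand theorem \cite{GM}. Its proof covers the bond structures on $\Z^d$ that are invariant under translations and reflections, as ours is; see the remark after \cite[Theorem 1.2]{MT}. It serves only to identify the lower threshold. If for $d\ge3$ one takes the quarter slab threshold as the definition of $p_e$, then Theorems \ref{thm:main} and \ref{thm:mono} do not depend on \cite{GM}.

A site $x$ is \emph{$M$-long} if it is connected to a site outside $\La_M(x)$. For an integer $L\ge1$, a site $y$ is \emph{$L$-regular} if
\begin{itemize}
\item[(R1)] $y$ is white, or its grain is contained in $\La_L(y)$;
\item[(R2)] $\La_L(y)$ contains a $10L$-long site;
\item[(R3)] any two $10L$-long sites of $\La_{2L}(y)$ are connected in $\La_{5L}(y)$.
\end{itemize}
The next lemma is standard for the usual bonds \cite[Section 7.4]{Grimmett}. We give the argument in our setting.

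\begin{lem}\label{lem:reg}
For $p\in J$, the probability that a given site is not $L$-regular is at most $Ce^{-cL}$.
\end{lem}
\pf
We may take $L$ large. Property (R1) is covered by (P1).

Let $d=2$. By (P1) and (P2), with probability $1-Ce^{-cL}$ no white path of side bonds with diameter at least $L$ meets $\La_{12L}$. By planar duality there is then a black left-right crossing of $[0,11L]\times[-L,L]$, which gives (R2). There is also a black circuit in $\La_{5L}\setminus\La_{2L}$ around the origin, which gives (R3).

Let $d\ge3$. Fix $p_0\in(p_e,\min J)$, and take $m$ from (P3) for $p_0$. At $p_0$ the origin lies on an infinite black path of the quarter slab with probability $\kappa>0$. Considering $\lfloor L/(m+1)\rfloor$ disjoint translates of the quarter slab in the direction $e_d$, we obtain (R2).

Let $S_\ell=\{0,\dots,\ell\}^2\times\{0,\dots,m\}^{d-2}$. By symmetry and Harris' inequality, at $p_0$ the following holds with probability at least $\kappa^2/4$: inside $S_\ell$, the origin is connected to $\{x_1=\ell\}$ and $\ell e_1$ is connected to $\{x_1=0\}$. The projections of the two paths to the first two coordinates cross, so the paths come within a bounded distance of each other. Turning further sites black independently, to raise $p_0$ to $p$, joins them with probability at least $c$. Thus $0$ and $\ell e_1$ are connected in $S_\ell$ with probability at least $c$, for all $\ell$.

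For $r\ge m$, any two sites of $\La_{r+1}\setminus\La_r$ are joined by a bounded number of axis-parallel segments of length at most $r$, each lying in a face of $\La_{r+1}$. Each segment is a long edge of a congruent copy of some $S_\ell$ contained in the shell $\La_{r+m+1}\setminus\La_r$. By Harris' inequality, the two sites are connected in the shell with probability at least $c$.

For $x,x'\in\La_{2L}$ and $r\ge2L$, let $O_r$ be the event that, inside $\La_r$, both sites are connected to $\{|z|_\infty=r\}$ but not to each other. These events decrease in $r$. Conditioning on the colors in $\La_r$ and using the shell gives $\Pb(O_{r+m+1})\le(1-c)\Pb(O_r)$. So $\Pb(O_{5L})\lesssim e^{-cL}$, and we sum over $x,x'$ to obtain (R3).
\qed

We will often use the following consequence of (R2) and (R3).
\begin{itemize}
\item[(C)] Let $\Sigma\subset\Z^d$ consist of $L$-regular sites, any two of which are joined by side bonds within $\Sigma$. Then any two $10L$-long sites of $\Sigma$ are connected in $\Sigma+\La_{5L}$.
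\end{itemize}
Indeed, choose a $10L$-long site $z(y)\in\La_L(y)$ for each $y\in\Sigma$, with $z(y)=y$ when possible. For neighbors $y,y'$, the sites $z(y)$ and $z(y')$ are connected in $\La_{5L}(y)$.

We return to the periodic coloring. Let $G_L(x)$ be the event that all sites of $\La_{30L}(x)$ are $L$-regular, and $G_L=G_L(0)$. It depends only on the colors in $\La_{50L}(x)$. For $L\le n/200$, Lemma \ref{lem:reg} gives $\Pb(G_L^c)\lesssim e^{-cL}$. Let $\En_{L,x}(V)$ be the sum of $c_b|\nabla_bV|^2$ over the bonds with an end in $\La_L(x)$, and $\En_L=\En_{L,0}$.

\begin{lem}\label{lem:cut}
Suppose that $L\le n/200$ and $G_L$ occurs. For every function $V$ there is a function $\tilde V$ which is constant on $\La_{L+1}$, equals $V$ outside $\La_{27L}$, and satisfies
\[
\En_{50L}(\tilde V)\lesssim L^{2d}\big(\En_{50L}(V)-\En_L(V)\big).
\]
\end{lem}
\pf
Let $K$ be the union of $\La_{7L}$, the grains meeting $\La_{7L}$, and the clusters of diameter at most $20L$ meeting $\La_{7L}$. By (R1), $K\subset\La_{27L}$. By (R2), $\Sigma=\La_{28L}\setminus\La_{7L}$ contains a $10L$-long site $z$. Put $\tilde V=V(z)$ on $K$ and $\tilde V=V$ elsewhere.

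We only have to estimate the $O(L^d)$ bonds $b=\{x,y\}$ with $x\in K$, $y\notin K$ and $c_b>0$. For these $y\in\Sigma$, and $b$ is not a black side bond. We claim that $y$ and $z$ are joined in $\La_{33L}\setminus\La_{2L}$ by a path of bonds of conductance at least $c_b$. If $c_b=t$, any path of side bonds in $\Sigma$ will do. If $c_b=1$, the cluster of $y$ meets $\La_{7L}$ and is not contained in $K$. So its diameter exceeds $20L$, the site $y$ is $10L$-long, and (C) provides the path.

The path can be taken of length $O(L^d)$. Therefore $c_b|V(y)-V(z)|^2\lesssim L^d(\En_{50L}(V)-\En_L(V))$, and the lemma follows.
\qed

When $V$ has periodic increments, we make this modification in every period, so that $\tilde V-V$ is periodic. For $L\le n/4$ define
\begin{equation}\label{infl}
I_L=\min\{\En(U):U\in\An_n,\ U\text{ constant on }\La_{L+1}\}-\min_{U\in\An_n}\big(\En(U)-\En_L(U)\big).
\end{equation}
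This is the difference between short-circuiting the box and removing it. It is nondecreasing in $L$, and \emph{it does not depend on the colors in $\La_L$}. The first minimum is at least $\En(U_t)$, and the second is at most $\En(U_t)-\En_L(U_t)$. Testing the first with $x_1$ replaced by $0$ on $\La_{L+1}$, we get
\begin{equation}\label{Ibounds}
\En_L(U_t)\le I_L\lesssim t^{-1}n^{d+2}.
\end{equation}
In the rest of this section $t\in[t_0,1]$ and $n\ge n_0(t_0)$, where $n_0$ is sufficiently large depending on $t_0>0$, $d$ and $J$. The constants do not depend on $t_0$.

\begin{lem}\label{lem:dec}
For $1\le L\le n/200$ we have $\E I_L\lesssim L^{5d}N$. Consequently, if an event $O$ depends only on the colors in $\La_L(x)$, then
\begin{equation}\label{dec}
\E\big[1_O\,\En_{L,x}(U_t)\big]\lesssim\Pb(O)\,L^{5d}N .
\end{equation}
\end{lem}
\pf
We first prove that
\begin{equation}\label{Igood}
I_L\lesssim L^{4d}\,\En_{50L}(U_t)\quad\text{on }G_L .
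\end{equation}
Let $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ be the bilinear form and the seminorm associated with $\En-\En_L$. Let $V$ attain the second minimum in \eqref{infl}, and put $\psi=U_t-V$. Since $\psi$ is periodic, $\langle V,\psi\rangle=0$. The function $\tilde\psi$ of Lemma \ref{lem:cut} is periodic and constant on $\La_{L+1}$, so the minimality of $U_t$ gives $\langle U_t,\tilde\psi\rangle=0$. Hence
\[
\|\psi\|^2=\langle U_t,\psi-\tilde\psi\rangle\lesssim\En_{50L}(U_t)^{1/2}\,L^d\,\|\psi\| .
\]
It follows that $\En_{50L}(V)-\En_L(V)\lesssim L^{2d}\En_{50L}(U_t)$. Using $\tilde V$ in the first minimum gives $I_L\le\En_{50L}(\tilde V)$, and Lemma \ref{lem:cut} yields \eqref{Igood}.

By translation invariance, $\E\,\En_{50L}(U_t)\lesssim L^dN$. On $G_L^c$ we use $I_L\le I_{50L}$, and $I_{50L}$ is independent of $G_L$. So there is $C_1\ge1$ such that
\begin{equation}\label{rec}
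\E I_L\le C_1L^{5d}N+\Pb(G_L^c)\,\E I_{50L},\qquad L\le n/200 .
\end{equation}
Choose $L_0$ such that $\Pb(G_L^c)\le\frac12\,50^{-5d}$ for $L\ge L_0$. We claim that $\E I_L\le2C_1L^{5d}N$ for $L_0\le L\le n/200$.

If $L>n/10^4$, then by \eqref{Ibounds} the last term of \eqref{rec} is at most $Ce^{-cn}t^{-1}n^{d+2}$. This is at most $t\le N$ for $n\ge n_0$, and the claim holds. For smaller $L$ it follows from \eqref{rec} by downward induction. For $L<L_0$ we use $I_L\le I_{L_0}$. Finally, \eqref{dec} follows from \eqref{Ibounds} and the independence of $O$ and $I_L$, after a translation.
\qed

\begin{prop}\label{prop:D}
For $p\in J$, $t,t'\in[t_0,1]$ and $n\ge n_0(t_0)$,
\begin{equation}\label{Dest}
c\le N\le C,\qquad D\le C,\qquad |N_n(p,t)-N_n(p,t')|\le C|t-t'| .
\end{equation}
\end{prop}
\pf
We first show that $D\lesssim N$. Let $L_*=\lfloor n/10^4\rfloor$, and let $\Omega_n$ be the event that all sites are $L_*$-regular. By \eqref{triv}, the contribution of $\Omega_n^c$ to $D$ is at most $Ct^{-2}n^de^{-cn}\le N$.

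On $\Omega_n$, let $\rho(x)$ be the least $L\in[1,L_*]$ such that $G_{L'}(x)$ occurs for all $L\le L'\le L_*$. Put
\[
Y(x)=\rho(x)^{2d}\,\En_{50\rho(x),x}(U_t).
\]
If $\rho(x)=L\ge2$, then $G_{L-1}(x)$ fails. So \eqref{dec} gives
\[
\E[1_{\Omega_n}Y(x)]\lesssim N\sum_{L\ge1}L^{7d}e^{-cL}\lesssim N .
\]
It is therefore enough to prove that on $\Omega_n$, with the sum over one period,
\begin{equation}\label{goal}
t^{-2}A(U_t)+W(U_t)\lesssim\sum_xY(x).
\end{equation}

Let $\Gamma$ be a grain, $x\in\Gamma$ and $L=\rho(x)$, so that $\Gamma\subset\La_L(x)$. Let $A_\Gamma$ be the sum of $|\nabla_bU_t|^2$ over the side bonds in $\Gamma$. We test the equation for $U_t$ with the periodic extension of $\psi=(U_t-U_t(x))1_\Gamma$. Note that $|\psi|^2\lesssim L^dA_\Gamma$. All bonds meeting $\Gamma$, other than the side bonds in $\Gamma$, have $c_b\le1$. Hence
\[
t^{-1}A_\Gamma\lesssim(L^dA_\Gamma)^{1/2}\big(L^d\En_{L,x}(U_t)\big)^{1/2},
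\]
and so $t^{-2}A_\Gamma\lesssim Y(x)$. This gives the bound for $A$ in \eqref{goal}.

We turn to $W$. By (C) with $\Sigma=\Z^d$, the $10L_*$-long sites form one infinite periodic cluster $\Gamma_\infty$. All other clusters have diameter at most $10L_*$. We claim that for $\rho(x)\le L\le L_*$, every $10L$-long site of $\La_{2L}(x)$ belongs to $\Gamma_\infty$. This is clear for $L=L_*$. If it holds for $L+1$, then by (R2) the box $\La_{L+1}(x)\subset\La_{2L}(x)$ meets $\Gamma_\infty$, and (R3) gives the claim for $L$.

Define $\pi:\Z^d\to\Gamma_\infty$ as follows. It is the identity on $\Gamma_\infty$. It sends a white site to a nearest site of $\Gamma_\infty$, and a whole finite cluster to one site of $\Gamma_\infty$ nearest to that cluster. We make the choices so that $\pi$ commutes with $n\Z^d$. Then $V=U_t\circ\pi\in\An_n$, $A(V)\le A(U_t)$ and $B(V)\le B(U_t)$. By minimality,
\[
W(U_t)\le W(V).
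\]
Let $b=\{x,y\}$ be a side bond and $L=\rho(x)$. By the claim, $\La_L(x)$ meets $\Gamma_\infty$, and a finite cluster containing $x$ or $y$ stays within distance $10L$ of that site. Hence $\pi(x),\pi(y)\in\La_{13L}(x)$. By (C) they are connected in $\La_{18L}(x)$. Black bonds have $c_b\ge1$, so $|\nabla_bV|^2\lesssim L^d\En_{50L,x}(U_t)\le Y(x)$. This completes the proof of \eqref{goal}.

The minimizer depends smoothly on $t$, and so
\[
|\p_tN|=n^{-d}\big|\E[W(U_t)-t^{-2}A(U_t)]\big|\le D\lesssim N .
\]
By \eqref{triv}, $1\le N_n(p,1)\le C$. Integrating the inequality $|\p_t\log N|\le C$ from $t=1$ gives $c\le N\le C$, and the other two estimates follow.
\qed

\section{Asymptotics of the effective conductivity}\label{sec:main}

We can now prove the main result.

\begin{thm}\label{thm:main}
Let $d\ge2$ and let $J\subset(p_e,p_c)$ be a compact interval. There are constants $c,C>0$ such that $c\le F(p)\le C$ and
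\begin{equation}\label{mainest}
\big|\sigma^*(p,k)-F(p)\sqrt k\big|\le C\quad\text{for all }p\in J\text{ and }k\ge1 .
\end{equation}
Moreover, the infimum in \eqref{F} is attained.
\end{thm}
\pf
Choose $t_j\downarrow0$ and $n_j\to\infty$ with $n_j\ge n_0(t_j)$. We realize the $n_j$-periodic coloring by repeating the restriction of $\omega$ to a cube of side $n_j$ centered near the origin. Let $U^j$ be the minimizer for $t_j$, and $\xi^j_i=U^j(e_i)-U^j(0)$. By translation invariance and \eqref{Dest}, $\E\xi^j=e_1$ and $\E|\xi^j|^2\le C$.

Let $N_\infty$ be any limit point of $N_{n_j}(p,t_j)$. Pass to a subsequence along which these numbers tend to $N_\infty$ and $\xi^j\rightharpoonup\xi$ weakly in $L^2$. Testing with functions of finitely many colors, and using translation invariance on the torus, we see that
\[
U^j(x+e_i)-U^j(x)\rightharpoonup\xi_i\circ\tau_x\quad\text{for all }x\text{ and }i .
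\]
The limits are therefore the increments of a random function $U$. They vanish on black side bonds, because $n_j^{-d}\E A(U^j)\le Ct_j^2$. So $U$ is admissible. By weak lower semicontinuity, $\E|\xi|^2\le C$ and $\Fn(U)\le N_\infty$.

Fix $k\ge1$ and $t=k^{-1/2}$. For large $j$ we have $t_j\le t$, and Lemma \ref{lem:low} and Proposition \ref{prop:D} give
\[
t\sigma_{n_j}\ge N_{n_j}(p,t)-Ct\ge N_{n_j}(p,t_j)-Ct .
\]
Letting $j\to\infty$ and using Lemma \ref{lem:up}, we obtain
\begin{equation}\label{squeeze}
N_\infty-Ct\le t\sigma^*(p,k)\le\Fn(U)+Ct\le N_\infty+Ct .
\end{equation}
Thus $t\sigma^*\to N_\infty=\Fn(U)$ as $t\to0$. Lemma \ref{lem:up}, applied to an arbitrary admissible function, shows that this limit is at most $F(p)$. Hence $N_\infty=\Fn(U)=F(p)$. Now \eqref{squeeze} is \eqref{mainest}, and the bounds on $F$ follow from \eqref{Dest}.
\qed

Since the limit point was arbitrary, the proof also shows that
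\begin{equation}\label{Nconv}
N_{n_j}(p,t_j)\to F(p)\quad\text{for every }p\in J .
\end{equation}

Complex contrasts were also discussed in \cite{BG}. By \cite{GP}, $\sigma^*(p,\cdot)$ extends to an analytic map of $\mathbb C\setminus(-\infty,0]$ into itself. So the functions $z\mapsto\lambda^{-1/2}\sigma^*(p,\lambda z)$, $\lambda\ge1$, form a normal family. By Theorem \ref{thm:main} they converge to $F(p)\sqrt z$ for $z>0$ as $\lambda\to\infty$. Vitali's theorem gives the following.

\begin{cor}
Let $p\in(p_e,p_c)$ and $\eta>0$. Then $\sigma^*(p,k)/\sqrt k\to F(p)$ as $|k|\to\infty$ with $|\arg k|\le\pi-\eta$.
\end{cor}

\section{Estimates of the coefficient $F$}\label{sec:coef}

It remains to see how the leading term depends on $p$. Turning a white cell black creates some bow-ties and short-circuits others. Both effects enter the next theorem.

\begin{thm}\label{thm:mono}
For every $d\ge2$, $F$ is locally Lipschitz on $(p_e,p_c)$, and $F(p)(1-p)^2/p^2$ is nondecreasing there. In particular $F$ is strictly increasing.
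\end{thm}
\pf
Let $p\in J$ and $n\ge n_0(t)$. For a site $z$, let $\En^+$ and $\En^-$ be the energies with $z$ turned black and white, respectively, and let $U^\pm$ be their minimizers. Put $\Delta_z=\En^+(U^+)-\En^-(U^-)$. Differentiating the product measure gives $\p_pN=n^{-d}\sum_z\E\Delta_z$. Both $\En^+(U^+)$ and $\En^-(U^-)$, for $z=0$, lie between the two minima in \eqref{infl} with $L=1$. So $0\le\p_pN\le\E I_1\le C$, and the Lipschitz bound follows from \eqref{Nconv}.

For the lower bound we use the identity
\begin{equation}\label{two}
\Delta_z=(\En^+-\En^-)(U^+)+\En^-(U^+-U^-).
\end{equation}
The first term is at least the sum of $|\nabla_bU^+|^2$ over the diagonal bonds joining $z$ to a black site. Each bond has two ends, so its expectation summed over $z$ is at least $2\,\E B(U_t)/p$.

In the second term we keep only the black diagonal bonds $b=\{x,y\}$ for which $\{x,z\}$ and $\{z,y\}$ are side bonds. For these,
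\[
|\nabla_bU^+-\nabla_bU^-|^2\ge(1-t)|\nabla_bU^-|^2-2t^{-1}\big(|\nabla_{\{x,z\}}U^+|^2+|\nabla_{\{z,y\}}U^+|^2\big).
\]
Let $B_0$ be the part of $B$ coming from bow-ties. Each bow-tie has two white cells beside it. So the expectation of the second term of \eqref{two}, summed over $z$, is at least
\[
\frac{2(1-t)}{1-p}\,\E B_0(U_t)-Ct^{-1}\E A(U_t).
\]
We have $0\le B-B_0\lesssim A$. Also, by \eqref{Dest}, $n^{-d}\E A(U_t)\lesssim t^2$ and $n^{-d}\E B(U_t)=N-tD\ge N-Ct$. Therefore
\[
\p_pN\ge\Big(\frac2p+\frac2{1-p}\Big)N-Ct ,
\]
which implies $\p_p\big(N(1-p)^2/p^2\big)\ge-Ct$. We integrate in $p$ and use \eqref{Nconv}.
\qed

Let $\vartheta(p)$ be the probability that the origin belongs to an infinite cluster.

\begin{lem}\label{lem:theta}
For each $p_1<p_c$ there is a constant $C(p_1)$ such that $F(p)\le C(p_1)\vartheta(p)^{1/2}$ for $p\le p_1$.
\end{lem}
\pf
Fix $L$. For white $x$ let $U(x)=x_1$. For black $x$, take the cluster of $x$ if its diameter is at most $L$, and the grain of $x$ otherwise. Let $U(x)$ be the least first coordinate in this set. By (P1), $U-x_1$ is stationary and square integrable, so $U$ is admissible.

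A bow-tie $\{0,y\}$ contributes to $\Fn(U)$ only if the cluster of $0$ has diameter larger than $L$. In that case $|U(y)-U(0)|$ is at most $1$ plus the diameters of the two grains. We apply the Cauchy--Schwarz inequality and (P1), and let $L\to\infty$.
\qed

Together with Lemma \ref{lem:up}, this shows that $\sigma^*=o(\sqrt k)$ for $p<p_e$ in every dimension. In the plane we can describe the limit for all $p$.

\begin{thm}\label{thm:plane}
Let $d=2$. Then $F$ is an increasing homeomorphism of $(1-p_c,p_c)$ onto $(0,\infty)$, and $F(p)F(1-p)=1$. Moreover,
\[
F(p)\ge\Big(\frac p{1-p}\Big)^2\ \ \text{for }\tfrac12\le p<p_c,\qquad
F(p)\le\Big(\frac p{1-p}\Big)^2\ \ \text{for }1-p_c<p\le\tfrac12 .
\]
As $k\to\infty$, the ratio $\sigma^*(p,k)/\sqrt k$ tends to $0$ if $p\le1-p_c$, and to $\infty$ if $p\ge p_c$. In particular, \eqref{BG} holds if and only if $p=1/2$.
\end{thm}
\pf
The identity $F(p)F(1-p)=1$ follows from \eqref{dual} and Theorem \ref{thm:main}. So $F(1/2)=1$, and Theorem \ref{thm:mono} gives the two inequalities. The function $\vartheta$ is right-continuous, being nondecreasing and a decreasing limit of polynomials. By (P2) and Lemma \ref{lem:theta}, $F(p)\to0$ as $p\downarrow1-p_c$. Hence $F(p)=1/F(1-p)\to\infty$ as $p\uparrow p_c$. The limits outside the interval follow because $\sigma^*$ is nondecreasing in $p$.
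\qed

Since this contradicts a published statement, we add a check that does not use sections \ref{sec:geo}--\ref{sec:main}. Let $u^\pm$ be the periodic continuum minimizers with $Q_z$ black and white, respectively. As in \eqref{two}, the difference of their energies is at least
\[
\int_{Q_z}\Big((k-1)|\nabla u^+|^2+|\nabla u^+-\nabla u^-|^2\Big)\ge\Big(1-\frac1k\Big)\max\Big\{\int_{Q_z}k|\nabla u^+|^2,\ \int_{Q_z}|\nabla u^-|^2\Big\}.
\]
Hence $\p_p\sigma_n\ge(1-1/k)\sigma_n$. In the plane this gives $\sigma^*(p,k)\ge e^{(1-1/k)(p-1/2)}\sqrt k$ for $p>1/2$, which is already incompatible with \eqref{BG}.

\section*{Conclusion}

Between its two percolation thresholds, the random checkerboard conducts like a network of bow-tie resistors, each of conductance $\sqrt k$. We have proved this in all dimensions with an error bounded independently of the contrast. The coefficient of $\sqrt k$ is a continuous and strictly increasing function of the volume fraction. In the plane the limit of $\sigma^*/\sqrt k$ is now determined for every $p$. We have not found the rate at which $F$ vanishes or diverges at the ends of the interval, nor the growth of $\sigma^*$ in $k$ exactly at the thresholds. It is also natural to ask whether the bounded remainder in \eqref{main} has a limit.

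\end{document}
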